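\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
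\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}

\title[Mutation of Jacobian Algebras of Species]{Mutation and Derived Equivalence of Jacobian Algebras of Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\"oderberg showed, under several technical hypotheses, that mutation of species with potential over a perfect field agrees with mutation of cluster tilting objects. We prove this whenever the mutation is defined and the vanishing condition holds at the mutated vertex. This last hypothesis cannot be removed: we construct potentials with the same finite dimensional Jacobian algebra whose mutations have non-isomorphic Jacobian algebras. This answers questions of Derksen--Weyman--Zelevinsky and Buan--Iyama--Reiten--Smith.

In the self-injective case we compute the Nakayama automorphism after mutation, with no assumption on the original one. Finally, we prove in every characteristic that self-injective Jacobian algebras are closed under derived equivalence. This covers mutation along arbitrary Nakayama orbits and answers a question of Mizuno.
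\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Quiver mutation has two standard refinements. One is the mutation of cluster tilting objects in a $2$-Calabi--Yau triangulated category $\cC$ \cite{IY08}. The other is the mutation of quivers with potential of Derksen, Weyman and Zelevinsky \cite{DWZ08}. Keller and Yang \cite{KY11} matched the two in Amiot's cluster category of a quiver with potential \cite{Ami09}. For general $\cC$, Buan, Iyama, Reiten and Smith \cite{BIRS11} showed that an isomorphism between $\End_\cC(T)$ and a Jacobian algebra $\cP(Q,W)$ persists under mutation if a homological hypothesis, the vanishing condition, holds. They left open whether $\End_\cC(T)$ always determines the endomorphism algebra of the mutated object \cite[Introduction, (C)]{BIRS11}. Likewise, it is asked in \cite[Section 12]{DWZ08} whether $\cP(Q,W)$ determines $\cP(\mu_k(Q,W))$.

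Self-injective algebras satisfy the vanishing condition. Herschend and Iyama \cite{HI11} proved that a self-injective quiver with potential stays self-injective under mutation along a Nakayama orbit which contains no arrows and meets no $2$-cycles. Mizuno \cite{Miz15} realised this mutation by a tilting complex; see \cite{Yan25} for another proof. At the end of \cite[Section 3]{Miz15} he asked whether being Jacobian is a derived invariant of self-injective algebras.

S\"oderberg \cite[Theorems 4.10 and 5.9]{Sod25} carried the comparison over to species with potential $(S,W)$ over a perfect field $\K$, and computed the Nakayama automorphism after mutation. His comparison requires that $W$ is reduced, that the vertex $k$ lies on no loop or $2$-cycle, that the vanishing condition holds at all vertices, and that the division algebra at $k$ satisfies a mutation compatibility condition. For the Nakayama automorphism he requires in addition that the orbit is sparse, and that the original automorphism (A) preserves the bimodule of arrows and (B) fixes $W$.

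We call a set $I$ of vertices \emph{admissible} if no arrow or loop has both ends in $I$ and no quadratic term of $W$ passes through $I$. This is just what is needed for the usual formula to define a species with potential $\mu_I(S,W)$. Our main result is the following.

\begin{thm*}[Theorems \ref{thm-mutation}, \ref{thm-counter}, \ref{thm-nakayama} and \ref{thm-derived}]
Let $\K$ be a perfect field.
\begin{enumerate}
\item Let $T$ be a basic cluster tilting object in a $2$-Calabi--Yau triangulated category $\cC$ with $\End_\cC(T)\cong\cP(S,W)$. If $I$ is admissible and the vanishing condition holds at the vertices of $I$, then $\End_\cC(\mu_I(T))\cong\cP(\mu_I(S,W))$.
\item If $\K$ has more than two elements, then (1) is false without the vanishing condition, already at one vertex of a quiver with no loops or $2$-cycles. Moreover, $\cP(Q,W)$ does not determine $\cP(\mu_k(Q,W))$, and $\End_\cC(T)$ does not determine $\End_\cC(\mu_k(T))$.
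\item Let $(S,W)$ be any self-injective species with potential, with Nakayama automorphism $\gamma$. If $I$ is an admissible union of Nakayama orbits, then $\cP(\mu_I(S,W))$ is self-injective, is derived equivalent to $\cP(S,W)$, and has the Nakayama automorphism $\mu_I(\gamma)$ given by \eqref{eq-nakayama}.
\item Every basic algebra derived equivalent to a self-injective Jacobian algebra is the Jacobian algebra of a self-injective species with potential. In particular, this class is closed under tilting mutation along every Nakayama orbit.
\end{enumerate}
\end{thm*}

Part (1) removes the mutation compatibility condition, allows $2$-cycles, and uses the vanishing condition only where we mutate. Part (2) shows that it is needed there, and answers the questions of \cite{BIRS11,DWZ08} in the negative. Part (3) dispenses with (A), (B), the category $\cC$, and the reducedness requirement in the definition of a sparse orbit. Part (4) answers Mizuno's question affirmatively, provided loops are allowed.

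The closest results to (4) are the structure theorems for Calabi--Yau algebras and categories \cite{VdB15,KL23,Tom26}. They produce potentials in characteristic zero, and in positive characteristic \cite{Tom26} produces twisted hyperpotentials. Our proof does not use them and gives a potential in every characteristic.

For (1) and (3) we start from the observation in \cite[Proposition 6.1]{DWZ08} that the corner algebra away from $I$ does not change. Instead of constructing almost split sequences at every vertex as in \cite{BIRS11,Miz15,Sod25}, we describe both mutated algebras as matrix algebras over this corner. For (2) we glue two potentials at a vertex, so that their ratio becomes visible only after mutation. For (4) we realise dg modules over the Ginzburg algebra as critical points of a polynomial and restrict it to a slice. This follows the idea of describing deformations by a Chern--Simons potential on an Ext-quiver \cite{KS08,Seg08,Tod18}.

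As a small example, let $Q$ have the arrows $a\colon 1\to2$ and $b\colon 2\to1$, let $W=(ba)^3$, and let $\operatorname{char}\K\neq3$. Then $\cP(Q,W)$ is a symmetric Nakayama algebra. The vertex $2$ lies on a $2$-cycle but is admissible. Mutation creates a loop $z=[ba]$ and the potential $z^3+b^*za^*$. By (3) the new Jacobian algebra is derived equivalent to the old one, so loops must indeed be allowed in (4). The mutation formula does not apply at the vertex carrying $z$, but (4) does.

\subsection{Outline}
Section~\ref{sec-prel} fixes notation. Parts (1), (2), (3) and (4) are proved in Sections \ref{sec-mutation}, \ref{sec-counter}, \ref{sec-nakayama} and \ref{sec-derived} respectively.

\section{Preliminaries}\label{sec-prel}
In this section we recall what we need about species with potential from \cite{Ngu12} and \cite[Section 3]{Sod25}.

\subsection{Conventions}
The field $\K$ is perfect and $X^*=\Hom_\K(X,\K)$. Arrows and morphisms are composed from right to left. Modules are right modules unless stated otherwise. The formulation in \cite{Sod25}, with $\End_\cC(T)^{op}$ and left modules, is obtained by passing to the opposite species.

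A $2$-Calabi--Yau category is a Hom-finite Krull--Schmidt triangulated category with functorial isomorphisms $\Hom(X,Y)\cong\Hom(Y,X[2])^*$. An object $T$ in it is cluster tilting if $\add T=\{X\mid\Hom(T,X[1])=0\}$.

\subsection{Species with Potential}
A species $S=(D,M)$ consists of a finite product $D=\prod_{i\in Q_0}D_i$ of finite dimensional division $\K$-algebras, with identity elements $e_i$, and a finite dimensional $D$-bimodule $M$. The field acts centrally on all bimodules. As $\K$ is perfect, $D$ is separable and the category of $D$-bimodules is semisimple. Unadorned tensor products are over $D$. We write $T(S)$ for the tensor algebra, $\hT(S)$ for its completion and $\fm$ for the radical of $\hT(S)$.

Fix a non-degenerate trace form $\ft\colon D\to\K$. For a finite dimensional bimodule $X$ it identifies $X^*$ with both the left and the right $D$-dual of $X$. We denote the two Casimir elements by $\sum x\otimes x^*$ and $\sum x^*\otimes x$, although they involve different bases in general. Bimodule maps $\varphi\colon X^*\to Y$ correspond bijectively to the $D$-central elements $\sum x\otimes\varphi(x^*)$ of $X\otimes Y$, and also to the $D$-central elements $\sum\varphi(x^*)\otimes x$ of $Y\otimes X$. Passing from the first element to the second is called \emph{rotation}. Rotating a tensor product is the same as rotating its factors in turn.

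A \emph{potential} is a $D$-central element $W\in\fm^2$. Let $\omega$ be obtained by replacing the degree $n$ part of $W$ by the sum of its $n$ rotations, for all $n$. The cyclic derivative is the bimodule map $M^*\to\hT(S)$, $\xi\mapsto\partial_\xi W$, determined by
\[
\omega=\sum m\,\partial_{m^*}W=\sum(\partial_{m^*}W)\,m.
\]
The \emph{Jacobian algebra} is $\Lambda=\cP(S,W)=\hT(S)/\cJ$, where $\cJ$ is the closed ideal generated by all $\partial_\xi W$. We call $(S,W)$ \emph{self-injective} if $\Lambda$ is finite dimensional and self-injective.

Let $f$ be a sum of some of the $e_i$, and put $A=fM$ and $B=Mf$. Writing $f\omega=\sum a\,\eta(a^*\otimes b^*)\,b$ defines a bimodule map $\eta\colon A^*\otimes B^*\to\hT(S)$ with
\begin{equation}\label{eq-eta}
\partial_\alpha W=\sum\eta(\alpha\otimes b^*)\,b,\qquad
\partial_\beta W=\sum a\,\eta(a^*\otimes\beta)\qquad(\alpha\in A^*,\ \beta\in B^*).
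\end{equation}
We obtain a complex of $fD$-$\Lambda$-bimodules
\begin{equation}\label{eq-right}
f\Lambda\xrightarrow{\ \bb\ }B^*\otimes\Lambda\xrightarrow{\ H\ }A\otimes\Lambda\xrightarrow{\ \ba\ }f\Lambda,
\end{equation}
where $\bb(y)=\sum b^*\otimes by$, $H(\beta\otimes y)=\sum a\otimes\eta(a^*\otimes\beta)y$ and $\ba(a\otimes y)=ay$. Applying $\Hom_\Lambda(-,\Lambda)$ gives
\begin{equation}\label{eq-left}
\Lambda f\longrightarrow\Lambda\otimes A^*\longrightarrow\Lambda\otimes B\longrightarrow\Lambda f.
\end{equation}

\begin{lemma}[{\cite[Section 5.1]{Sod25}}]\label{lem-exact}
Both complexes are exact at the third term, and the image of the last map is the radical. If $(S,W)$ is self-injective, both are also exact at the second term.
\end{lemma}

\begin{proof}
For \eqref{eq-left}, the first claim follows from $\fm f=\hT(S)\otimes B$ and $\cJ f=\hT(S)\partial_{A^*}W+\cJ B$. The case of \eqref{eq-right} is symmetric. If $\Lambda$ is self-injective, the duality $\Hom(-,\Lambda)$ exchanging the two complexes is exact.
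\end{proof}

\section{Mutation}\label{sec-mutation}
In this section we describe the two mutated algebras in a common form and deduce part (1) of the main theorem. Throughout, $\Lambda=\cP(S,W)$ is finite dimensional.

\subsection{Mutation at an Admissible Set}
Let $I\subseteq Q_0$ be admissible. Put $f=\sum_{k\in I}e_k$, $e=1-f$ and $D_I=fD$. Since $fMf=0$, we have $A=fMe$ and $B=eMf$, and after a rotation we may assume $W=eWe$. Now $F=e\hT(S)e$ is the complete tensor algebra of $eMe\oplus(B\otimes A)$ over $eD$. We write $[ba]$ for $b\otimes a$ viewed as a generator of $F$. By admissibility $W$ has no linear term in $F$. It is therefore a potential $[W]$ in $F$, and $\eta$ takes values in $\rad F$. In particular, $H$ is a radical morphism.

\begin{defn}
The \emph{semi-mutation} $\mu_I(S,W)=(S',W')$ is given by $S'=(D,M')$ and
\[
M'=eMe\oplus(B\otimes A)\oplus A^*\oplus B^*,\qquad W'=[W]+\sum b^*[ba]a^*.
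\]
\end{defn}

This is the composite of the semi-mutations of \cite{Ngu12,Sod25} at the vertices of $I$. We do not pass to the reduced part, which has the same Jacobian algebra. Under $(B\otimes A)^*=A^*\otimes B^*$ we have $\partial_{\alpha\otimes\beta}[W]=\eta(\alpha\otimes\beta)$ by \eqref{eq-eta}. Hence, for $\xi\in(eMe)^*$,
\begin{equation}\label{eq-newrel}
\partial_\xi W'=\partial_\xi W,\quad
\partial_{\alpha\otimes\beta}W'=\eta(\alpha\otimes\beta)+\alpha\beta,\quad
\partial_aW'=\sum_b b^*[ba],\quad
\partial_bW'=\sum_a[ba]a^*.
\end{equation}

\subsection{A Matrix Description}
Put $V=e\Lambda$ and $E=\End(V)=e\Lambda e$, and write \eqref{eq-right} as
\[
U\xrightarrow{\ \bb\ }U_1\xrightarrow{\ H\ }U_0\xrightarrow{\ \ba\ }U.
\]
Then $U_0,U_1\in\add V$. By Lemma~\ref{lem-exact}, and since $H$ is radical, $\ba$ is a minimal right and $\bb$ is a minimal left $\add V$-approximation. A \emph{$D_I$-action} on an object is an algebra morphism from $D_I$ to its endomorphism algebra. The objects $U,U_0,U_1$ have such actions, and $\ba,\bb,H$ are equivariant. Define
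\[
L=\Hom(V,U_1)/\bb\ba\Hom(V,U_0),\qquad R=\Hom(U_0,V)/\Hom(U_1,V)\bb\ba.
\]
Thus $L$ is the $D_I$-$E$-bimodule $B^*\otimes E$ modulo the relations $\sum_b b^*\otimes ba$. Similarly, $R$ is the $E$-$D_I$-bimodule $E\otimes A^*$ modulo the relations $\sum_a ba\otimes a^*$.

\begin{defn}
Let $x\colon U_1\to U_0$ be equivariant with $\ba x=0=x\bb$. Then $r\otimes l\mapsto rxl$ is a well-defined map $R\otimes_{D_I}L\to E$ of $E$-bimodules. We define the associative algebra
\[
\Omega(x)=\begin{pmatrix}E&R\\ L&D_I\oplus(L\otimes_ER)\end{pmatrix}
\]
by $r\cdot l=rxl$ and $l\cdot r=l\otimes r$. The remaining products are given by the module structures and by associativity.
\end{defn}

\begin{prop}\label{prop-omega}
We have $\cP(\mu_I(S,W))\cong\Omega(H)$.
\end{prop}

\begin{proof}
Write $\Lambda'=\cP(S',W')$. Send $D$ to itself, $eMe\oplus(B\otimes A)$ to its image in $E$, $\beta\in B^*$ to $\beta\otimes1\in L$, and $\alpha\in A^*$ to $-1\otimes\alpha\in R$. Since $(1\otimes\alpha)H(\beta\otimes1)=\eta(\alpha\otimes\beta)\in\rad E$, the image of $M'$ lies in a nilpotent ideal. The elements \eqref{eq-newrel} go to zero. We get a continuous morphism $\psi\colon\Lambda'\to\Omega(H)$.

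The kernel $e\cJ e$ of $F\to E$ is the closed ideal generated by the elements $\partial_\xi W$ with $\xi\in(eMe)^*$, $(\partial_\alpha W)a$ and $b(\partial_\beta W)$. The natural map $F\to e\Lambda'e$ kills them. Indeed, by \eqref{eq-eta} and \eqref{eq-newrel},
\[
(\partial_\alpha W)a\longmapsto\sum_b\eta(\alpha\otimes b^*)[ba]=-\alpha\sum_b b^*[ba]=0,
\]
and symmetrically for $b(\partial_\beta W)$. This gives $\iota\colon E\to e\Lambda'e$. By the last two relations in \eqref{eq-newrel}, the rules $\beta\otimes y\mapsto\beta\iota(y)$ and $y\otimes\alpha\mapsto-\iota(y)\alpha$ define bimodule maps $L\to f\Lambda'e$ and $R\to e\Lambda'f$. By the second relation they respect the product $R\times L\to E$. Hence they extend to an algebra morphism $\chi\colon\Omega(H)\to\Lambda'$. Both $\psi\chi$ and $\chi\psi$ fix the generators, and $\chi\psi$ is continuous. So $\chi=\psi^{-1}$.
\end{proof}

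If $T$ is an object of a Krull--Schmidt category with $\End(T)=\Lambda$, we identify $\add T$ with $\proj\Lambda$, so that $T=U\oplus V$.

\begin{lemma}\label{lem-end}
Let $T$ be an object of a Krull--Schmidt triangulated category with $\End(T)=\Lambda$ and $\Hom(T,T[1])=0$. Suppose given an object $X$ with a $D_I$-action, a triangle of equivariant morphisms
\begin{equation}\label{eq-triangle}
U\xrightarrow{\ \bb\ }U_1\xrightarrow{\ h\ }X\xrightarrow{\ \zeta\ }U[1],
\end{equation}
and an equivariant morphism $g\colon X\to U_0$ for which
\begin{equation}\label{eq-g}
\Hom(U,T)\xrightarrow{-\circ\ba}\Hom(U_0,T)\xrightarrow{-\circ g}\Hom(X,T)\to0
\end{equation}
is exact. Then $\End(V\oplus X)\cong\Omega(gh)$, with $L\otimes_ER$ corresponding to $h\Hom(U_0,U_1)g$.
\end{lemma}

\begin{proof}
We have $\ba g=0=h\bb$, so $\Omega(gh)$ is defined. Since $\Hom(V,U[1])=0$ and $\ba$ is an approximation, $h$ induces $L\cong\Hom(V,X)$. By \eqref{eq-g}, and since $\bb$ is an approximation, $g$ induces $R\cong\Hom(X,V)$. These are bimodule isomorphisms, under which composition is $r\otimes l\mapsto rghl$.

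As $U_0,U_1\in\add V$, we get $L\otimes_ER\cong\Hom(X,U_1)/\bb\ba\Hom(X,U_0)$. Every morphism $X\to U$ factors through $g$, hence through $\ba$. So $\bb\ba\Hom(X,U_0)=\bb\Hom(X,U)$, and \eqref{eq-triangle} gives an exact sequence
\[
0\to L\otimes_ER\to\End(X)\xrightarrow{\zeta\circ-}\Hom(X,U[1]).
\]
Applying $\Hom(-,U[1])$ to \eqref{eq-triangle} shows that $\lambda\mapsto\lambda[1]\zeta$ is a bijection from $\End(U)/\Hom(U_1,U)\bb=D_I$ to $\Hom(X,U[1])$. Since $\lambda[1]\zeta=\zeta\lambda$, it follows that $\End(X)=D_I\oplus(L\otimes_ER)$.
\end{proof}

\subsection{Comparison with Mutation of Cluster Tilting Objects}
Let $T=\bigoplus_{i\in Q_0}T_i$ be a basic cluster tilting object in a $2$-Calabi--Yau category $\cC$, with $\End_\cC(T)=\Lambda$. By \cite[Theorem 5.3]{IY08}, the cone $T_k^*$ of the minimal left $\add(T/T_k)$-approximation of $T_k$ is indecomposable, and is isomorphic to the cocone of the minimal right approximation. The mutation $\mu_I(T)$ is $V\oplus X$, where $X=\bigoplus_{k\in I}T_k^*$ is the cone of $\bb$. The \emph{vanishing condition} at $k$ is
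\[
\Hom_\Lambda(\Ext^1_\Lambda(\Lambda^*,S_k),S_k)=0,
\]
where $S_k$ is the simple module at $k$.

\begin{thm}\label{thm-mutation}
Let $I$ be admissible.
\begin{enumerate}
\item We have $\End_\cC(\mu_I(T))\cong\Omega(x)$ for some $x$. In particular, $\End_\cC(\mu_I(T))$ and $\cP(\mu_I(S,W))$ always have the same Cartan matrix.
\item If the vanishing condition holds at each $k\in I$, then $\End_\cC(\mu_I(T))\cong\cP(\mu_I(S,W))$.
\end{enumerate}
\end{thm}

The next lemma replaces the mutation compatibility condition.

\begin{lemma}\label{lem-action}
There is a $D_I$-action on $X$ for which one has triangles \eqref{eq-triangle} and
\[
X\xrightarrow{\ g\ }U_0\xrightarrow{\ \ba\ }U\xrightarrow{\ \zeta'\ }X[1]
\]
consisting of equivariant morphisms.
\end{lemma}

\begin{proof}
Taking direct sums, we may assume $I=\{k\}$. Choose any triangle of the form \eqref{eq-triangle}. The pairs $(\lambda,q)\in D_k\times\End(X)$ with $qh=h\lambda$ and $\zeta q=\lambda[1]\zeta$ form a finite dimensional algebra. By the axiom on completing morphisms of triangles, it maps onto $D_k$. The kernel has square zero, since its elements factor through both $\zeta$ and $h$. As $D_k$ is separable, Wedderburn's theorem gives an algebra section. This is an action on $X$ making $h$ and $\zeta$ equivariant.

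As in the previous proof, $\Hom(X,U[1])\cong D_k$ as a $D_k$-bimodule. The Calabi--Yau property now gives bimodule isomorphisms
\[
\Hom(U,X[1])\cong\Hom(X,U[1])^*\cong D_k^*\cong D_k.
\]
So there is a non-zero equivariant $\zeta'\colon U\to X[1]$. Moreover, $\Hom(U,X[1])$ is a simple $\End(X)$-module, and any two of its non-zero elements differ by an automorphism of $X$. Hence $\zeta'$ occurs in a triangle
\[
X\xrightarrow{\ g_0\ }U_0\xrightarrow{\ \ba\ }U\xrightarrow{\ \zeta'\ }X[1].
\]
For $\lambda\in D_k$ choose $q_\lambda\in\End(X)$ with $g_0q_\lambda=\lambda g_0$ and $q_\lambda[1]\zeta'=\zeta'\lambda=\lambda[1]\zeta'$. Then $q_\lambda-\lambda$ is not invertible, so it lies in $\rad\End(X)$.

Let $\sum s\otimes s'\in D_k\otimes_\K D_k$ be a separability idempotent, that is, a $D_k$-central element with $\sum ss'=1$. The morphism
\[
g=\sum sg_0s'=g_0\sum q_ss'
\]
is equivariant, and $\sum q_ss'\equiv1$ modulo the radical. So $g$ can replace $g_0$ in the triangle.
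\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mutation}]
The second triangle and $\Hom(U[-1],T)=0$ give \eqref{eq-g}. Lemma~\ref{lem-end} therefore proves (1) with $x=gh$; note that the $D$-bimodule $\Omega(x)$ does not depend on $x$.

By Proposition~\ref{prop-omega}, part (2) follows if we can arrange $gh=H$. All morphisms involved are direct sums over $I$, so let $I=\{k\}$. The first step follows the argument for quivers in \cite[Section 4]{BIRS11}. The two triangles give a projective presentation of left modules
\[
\Hom(U_0,T)\xrightarrow{-\circ gh}\Hom(U_1,T)\xrightarrow{-\circ\bb}\Hom(U,T)\to S_k^*\to0.
\]
Applying $\Hom_{\Lambda^{op}}(-,\Lambda)$, we find
\[
\Ext^1_\Lambda(\Lambda^*,S_k)\cong\Ext^1_{\Lambda^{op}}(S_k^*,\Lambda)\cong\ker\bigl(g\circ-\colon\Hom(T,X)\to\Hom(T,U_0)\bigr).
\]
By assumption $S_k$ is not in the top of this module. Radical morphisms $U\to T$ factor through $\bb$. Hence every $n\colon U\to X$ with $gn=0$ has the form $n=n'\bb$ with $gn'=0$.

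Since $\ba H=0$, we can write $H=gy$. Then $gy\bb=0$, so $y\bb=n'\bb$ with $gn'=0$. Thus $y-n'=uh$ for some $u\in\End(X)$, and $H=guh$. Replacing $u$ by $\sum sus'$, we may assume that $u$ is equivariant.

If $u$ is invertible, we replace $g$ by $gu$ and are done. Otherwise $u$ lies in $\rad\End(X)$, which equals $h\Hom(U_0,U_1)g$ by Lemma~\ref{lem-end}; say $u=hwg$. By Lemma~\ref{lem-exact} we have $gh=Hz$ for some $z\in\End(U_1)$. Then $H=H(zwHz)$, and $zwHz$ is radical. So $H=0$, and $gh=Hz=H$ holds already.
\end{proof}

\begin{rem}
The proof yields equivariant exchange triangles with $gh=H$. Thus, for a suitable choice of these triangles, the mutation compatibility condition of \cite{Sod25} at $k$ follows from the vanishing condition at $k$.
\end{rem}

\section{Necessity of the Vanishing Condition}\label{sec-counter}
In this section we work with quivers, and regard potentials as linear combinations of cycles up to rotation. Our goal is the following theorem.

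\begin{thm}\label{thm-counter}
There are a quiver $Q$ without loops or $2$-cycles, a vertex $k$, and potentials $W^\lambda$ for $\lambda\in\K^\times$, with the following properties.
\begin{enumerate}
\item The algebra $\Lambda=\cP(Q,W^\lambda)$ is finite dimensional and does not depend on $\lambda$.
\item If $\cP(\mu_k(Q,W^\lambda))\cong\cP(\mu_k(Q,W^{\lambda'}))$, then $\lambda'=\lambda^{\pm1}$.
\end{enumerate}
\end{thm}

This implies part (2) of the main theorem. Indeed, the cluster category of $(Q,W^\lambda)$ is $2$-Calabi--Yau and has a cluster tilting object $T^\lambda$ with endomorphism algebra $\Lambda$ (\cite[Theorem 3.5]{Ami09}; see \cite[Appendix]{KY11} for the completed version). The equivalence of \cite[Theorem 3.2 and Section 4]{KY11} gives $\End(\mu_k(T^\lambda))\cong\cP(\mu_k(Q,W^\lambda))$. For $\lambda\neq1$ we therefore have
\[
\End(T^\lambda)\cong\cP(Q,W^1)\qquad\text{but}\qquad\End(\mu_k(T^\lambda))\not\cong\cP(\mu_k(Q,W^1)).
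\]

\subsection{The Construction}
Triangulate the oriented sphere as a triangular bipyramid. There are six triangles and five punctures: two poles of valency $3$, and three equatorial punctures of valency $4$. Let $G$ be the associated quiver \cite{LF09}. Its vertices are the nine edges, and each corner of a triangle gives an arrow between its two sides, directed counterclockwise around the puncture. Every arrow lies on exactly one \emph{triangle cycle} and one \emph{puncture cycle}. Let $W_G$ be the sum of these eleven cycles.

The next lemma is known, and its proof is the argument of \cite{Lad12}.

\begin{lemma}\label{lem-finite}
All paths of length $5$ vanish in $\cP(G,W_G)$.
\end{lemma}

\begin{proof}
Each path of length two lies on a triangle cycle or on a puncture cycle. This type changes if one of its arrows is replaced by the other arrow entering, respectively leaving, the middle vertex. Call a path \emph{mixed} if it has subpaths of both types.

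The relations are $F_\alpha+F'_\alpha=0$, where $F_\alpha$ and $F'_\alpha$ are the complements of the arrow $\alpha$ in its triangle cycle and its puncture cycle. These paths have different first arrows and different last arrows. Give weight $4$ to the arrows at the poles and weight $3$ to the others. Triangle cycles then have weight $10$, and puncture cycles have weight $12$.

A mixed path contains some $F_\alpha$ overlapping a subpath of puncture type. Replacing it by $F'_\alpha$ gives a mixed path of larger weight. Iterating, we see that mixed paths vanish in the complete algebra. An unmixed path of length $5$ begins with some $F_\alpha$ or $F'_\alpha$, and exchanging this for the other one makes it mixed.
\end{proof}

Take two copies $G_1,G_2$ of $G$ and one more vertex $k$. For $r=1,2$, choose a vertex $i_r$ of $G_r$, and let $C_r$ consist of the two arrows starting at $i_r$. Form $Q$ by adding arrows $a_r\colon k\to i_r$, and $b_c\colon t(c)\to k$ for $c\in C_r$, where $t(c)$ is the target of $c$. With $\lambda_1=1$ and $\lambda_2=\lambda$, put
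\[
W^\lambda=\sum_{r=1}^2\lambda_r\Bigl(W_{G_r}+\sum_{c\in C_r}c\,a_rb_c\Bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm-counter}(1)]
The two summands have no arrow in common, so the Jacobian ideal does not depend on $\lambda$. The relations $\partial_{b_c}W^\lambda$ say that $ca_r=0$ for $c\in C_r$. Hence the closed ideal generated by $a_1$ and $a_2$ is annihilated on the left by all arrows. By Lemma~\ref{lem-finite} it contains all paths of length $6$. So all paths of length $7$ vanish in $\Lambda$.
\end{proof}

Now mutate at $k$. For $c\in C_r$ put $q_r=a_r^*$, $p_c=-\lambda_r^{-1}b_c^*$ and $z_c=-\lambda_r[a_{3-r}b_c]$. The mutated potential is
\[
\sum_{r=1}^2\Bigl(\lambda_rW_{G_r}+\sum_{c\in C_r}\lambda_r[a_rb_c](c-p_cq_r)+\sum_{c\in C_r}z_cp_cq_{3-r}\Bigr).
\]
The derivatives with respect to $[a_rb_c]$ and $c$ eliminate these two arrows. Let $\widetilde Q$ be the remaining quiver, and let $\widetilde W_r$ be $W_{G_r}$ with each $c\in C_r$ replaced by $p_cq_r$. Then $\cP(\mu_k(Q,W^\lambda))\cong\cP(\widetilde Q,\widetilde W^\lambda)$, where
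\[
\widetilde W^\lambda=\lambda_1\widetilde W_1+\lambda_2\widetilde W_2+\sum_{r=1}^2\sum_{c\in C_r}z_cp_cq_{3-r}.
\]
This algebra is finite dimensional by Proposition~\ref{prop-omega}.

Call a cycle \emph{chordless} if its vertices are distinct and are joined by no arrows other than its own. The bipyramid is a simplicial complex, so any two vertices of $G$ are joined by at most one arrow, and the cycles of $W_G$ are chordless. Contracting $q_r$ in the full subquiver of $\widetilde Q$ on $k$ and the vertices of $G_r$ gives back $G_r$, while the arrows $z_c$ run between the two copies. So the same two properties hold for $\widetilde Q$ and $\widetilde W^\lambda$.

\subsection{Distinguishing the Mutations}

\begin{lemma}\label{lem-chordless}
Let $\widetilde Q$ be a quiver without loops, $2$-cycles or multiple arrows. Let $W=\sum w(\gamma)\gamma$ and $W'=\sum w'(\gamma)\gamma$ be potentials with isomorphic finite dimensional Jacobian algebras. Then there are an automorphism $\pi$ of $\widetilde Q$ and scalars $t_\alpha\in\K^\times$, $s_\alpha\in\K$ such that
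\[
w(\gamma)\,t(\gamma)=s_\alpha\,w'(\pi\gamma),\qquad\text{where }t(\gamma)=\prod_{\beta\in\gamma}t_\beta,
\]
for every chordless cycle $\gamma$ and every arrow $\alpha$ on $\gamma$.
\end{lemma}

\begin{proof}
After composing with an inner automorphism, the isomorphism permutes the vertex idempotents. It lifts to an automorphism $\varphi$ of the complete path algebra which maps $\cJ$ into the Jacobian ideal $\cJ'$ of $W'$, and which satisfies $\varphi(\alpha)\equiv t_\alpha\pi(\alpha)$ modulo $\fm^2$. As there are no multiple arrows,
\[
\varphi(\partial_\alpha W)=s_\alpha\,\partial_{\pi\alpha}W'+y_\alpha,\qquad y_\alpha\in\overline{\fm\cJ'+\cJ'\fm}.
\]
Let $p$ be the complement of $\pi\alpha$ in $\pi\gamma$, and compare the coefficients of $p$. No subpath of $p$ of length at least two is parallel to an arrow. So the non-linear terms of $\varphi$ do not contribute, and the coefficient on the left is $w(\gamma)t(\gamma)/t_\alpha$. No proper subpath of $p$ is closed to a cycle by an arrow, so $p$ does not occur in $y_\alpha$. The coefficient on the right is thus $s_\alpha w'(\pi\gamma)$. It remains to rescale $s_\alpha$.
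\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}(2)]
Apply Lemma~\ref{lem-chordless} to $\widetilde W^\lambda$ and $\widetilde W^{\lambda'}$. Let $Z$ be the set of cycles occurring in these potentials, and let $Z_r\subset Z$ be the set of those in $\widetilde W_r$. The lemma shows that $\pi$ permutes $Z$, and that $w(\gamma)t(\gamma)/w'(\pi\gamma)$ takes the same value on two cycles of $Z$ which share an arrow. Each $Z_r$ is connected under sharing arrows, and the triangles $z_cp_cq_{3-r}$ link $Z_1$ to $Z_2$. So this value is a constant $s$ on $Z$.

The $z_c$ are the only arrows lying on just one cycle of $Z$. Hence $\pi$ preserves $Z_1\cup Z_2$ and permutes its two components, say $\pi Z_r=Z_{\pi(r)}$. For $\gamma\in Z_r$, put $\epsilon(\gamma)=1$ if $\gamma$ comes from a triangle and $\epsilon(\gamma)=-1$ if it comes from a puncture. Each arrow lies on equally many cycles of $Z_r$ of the two signs, so $\prod_{\gamma\in Z_r}t(\gamma)^{\epsilon(\gamma)}=1$. Since $\sum_{\gamma\in Z_r}\epsilon(\gamma)=6-5=1$, we get
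\[
s=\prod_{\gamma\in Z_r}\Bigl(\frac{w(\gamma)t(\gamma)}{w'(\pi\gamma)}\Bigr)^{\epsilon(\gamma)}=\frac{\lambda_r}{\lambda'_{\pi(r)}}\qquad(r=1,2).
\]
Thus $\lambda'=\lambda$ if $\pi$ fixes the components, and $\lambda'=\lambda^{-1}$ if it exchanges them.
\end{proof}

\section{Mutation of the Nakayama Automorphism}\label{sec-nakayama}
In this section $(S,W)$ is self-injective, $\Lambda=\cP(S,W)$, and $I$ is admissible. We keep the notation of Section~\ref{sec-mutation}, but no Calabi--Yau category is given. Following \cite{Miz15}, we let $X$ be the cone of $\bb$ in $K^b(\proj\Lambda)$.

An automorphism $\gamma$ of $\Lambda$ is a Nakayama automorphism if $\Lambda^*$ has a free generator $\phi$ with $y\phi=\phi\gamma(y)$ for all $y\in\Lambda$. It is unique up to inner automorphisms. By the Wedderburn--Mal'tsev theorem we may therefore assume $\gamma(D)=D$. Then $\gamma(e_i)=e_{\sigma(i)}$, where $\sigma$ is the Nakayama permutation.

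Suppose that $\sigma(I)=I$, so that $\gamma$ fixes $e$ and $f$. Multiplication $E\otimes B\to e\Lambda f$ is a projective cover of left $E$-modules. By Lemma~\ref{lem-exact}, the map $r\mapsto rH$ identifies $R$ with its kernel. Choose a $D$-bimodule section $s$ of this cover, and define
\[
\theta\colon E\otimes B\to E\otimes B,\qquad\theta(y\otimes b)=\gamma(y)\,s(\gamma(b)).
\]
This is a $\gamma$-semilinear lift of the bijection $\gamma|_{e\Lambda f}$. So it is bijective and preserves $R$. On $U_1=B^*\otimes e\Lambda=\Hom_{E^{op}}(E\otimes B,e\Lambda)$ define
\[
\theta^\vee(z)=\gamma\circ z\circ\theta^{-1}.
\]
This map is $\gamma$-semilinear for the actions of $D_I$ and $\Lambda$. Since $\theta$ lifts $\gamma$, we have $\theta^\vee\bb=\bb\gamma$. Hence $\theta^\vee$ acts on $L$, and we define a bijection of $\cP(\mu_I(S,W))\cong\Omega(H)$ componentwise by
\begin{equation}\label{eq-nakayama}
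\mu_I(\gamma)=\begin{pmatrix}\gamma&\theta\\ \theta^\vee&\gamma\oplus(\theta^\vee\otimes\theta)\end{pmatrix}.
\end{equation}

\begin{thm}\label{thm-nakayama}
Let $(S,W)$ be self-injective and let $I$ be admissible.
\begin{enumerate}
\item We have $\End_{K^b(\proj\Lambda)}(V\oplus X)\cong\cP(\mu_I(S,W))$.
\item If $\sigma(I)=I$, then $V\oplus X$ is a tilting complex, and $\cP(\mu_I(S,W))$ is self-injective with Nakayama automorphism $\mu_I(\gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The algebra $D_I$ acts termwise on $X=(U\to U_1)$, and the standard triangle \eqref{eq-triangle} is equivariant. Let $g\colon X\to U_0$ be the chain map given by $H$ in degree $0$, so that $gh=H$. We have $\Hom(X,\Lambda)=\ker(\Lambda\otimes B\to\Lambda f)$. Thus \eqref{eq-g} is exact by Lemma~\ref{lem-exact}. Now apply Lemma~\ref{lem-end} and Proposition~\ref{prop-omega}.

(2) Put $Y=V\oplus X$. The maps $\gamma$ on $V$ and $U$, and $\theta^\vee$ on $U_1$, form a $\gamma$-semilinear automorphism $\psi$ of the complex $Y$. Let $\nu=-\otimes_\Lambda\Lambda^*$ be the Serre functor of $K^b(\proj\Lambda)$. Then $j(y\otimes\phi)=\psi(y)$ defines an isomorphism $j\colon\nu Y\to Y$, and $j\,\nu(u)\,j^{-1}=\psi u\psi^{-1}$ for $u\in\End(Y)$.

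Under Serre duality $\End(Y)^*\cong\Hom(Y,\nu Y)$, the element $j^{-1}$ is a free generator $\phi'$ with $u\phi'=\phi'\cdot(\psi u\psi^{-1})$. So $\End(Y)$ is self-injective, and conjugation by $\psi$ is a Nakayama automorphism. This conjugation acts by $\gamma$ on $E$ and $D_I$, by $\theta^\vee$ on $L=\Hom(V,X)$, and by $\theta$ on $R=\Hom(X,V)$. Hence it equals \eqref{eq-nakayama}.

Finally, $Y$ is a mutation of the silting object $\Lambda$, so it is silting \cite[Theorem 2.31]{AI12}. It is tilting since $\Hom(Y,Y[-n])\cong\Hom(Y,\nu Y[n])^*=0$ for $n>0$.
\end{proof}

\begin{rem}
Suppose that $\gamma$ comes from an automorphism of $(D,M,\ft)$ fixing $W$. Then we may take $s(b)=1\otimes b$ for $b\in B$, so that $\theta=\gamma\otimes\gamma$. In this case $\mu_I(\gamma)$ acts on $A^*$ and $B^*$ by $\xi\mapsto\xi\circ\gamma^{-1}$, which is the formula of \cite[Theorem 5.9]{Sod25}.
\end{rem}

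\begin{rem}
If an orbit contains arrows, mutating once at each of its vertices need not preserve self-injectivity. For the oriented $3$-cycle, with that cycle as potential, it gives a path algebra of type $A_3$. Such orbits are treated in the next section.
\end{rem}

\section{Arbitrary Nakayama Orbits and Derived Equivalences}\label{sec-derived}
In this section we use left modules and prove the last part of the main theorem.

\begin{thm}\label{thm-derived}
Let $(S,W)$ be self-injective, and let $\Lambda'$ be a basic finite dimensional $\K$-algebra derived equivalent to $\Lambda=\cP(S,W)$. Then $\Lambda'\cong\cP(S',W')$ for a self-injective species with potential $(S',W')$.
\end{thm}

If $\K$ is algebraically closed, then $(S',W')$ is a quiver with potential. We may assume that $W$ is a finite sum. Indeed, if $\fm^n\subseteq\cJ$, then the terms of $W$ of degree greater than $n+1$ have derivatives in $\fm\cJ$, and deleting them does not change the closed ideal $\cJ$.

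\subsection{Traces}
Let $\sum s\otimes\bar s\in D\otimes_\K D$ be the Casimir element of $\ft$. For every bimodule $Z$, the map $\kappa(z)=\sum sz\bar s$ induces a bijection from $Z/[D,Z]$ to the $D$-central elements of $Z$. This is clear for $D\otimes_\K D$, and every bimodule is a summand of a free one. The map $\kappa$ turns ordinary cyclic permutation into rotation, because $\kappa(m\otimes z)$ and $\kappa(z\otimes m)$ both correspond to the map $\xi\mapsto\sum_{s,s'}\xi(sm\bar s')\,s'z\bar s$.

Let $Y$ be a finite dimensional graded $D$-module, and let $\str$ be the supertrace on $\End_\K(Y)$. Define $\Tr\colon\End_D(Y)\to\K$ by $\Tr\circ\kappa=\str$. For homogeneous bimodule maps $x\colon X\to\End_\K(Y)$ and $y\colon X^*\to\End_\K(Y)$, put
\[
xy=\sum x(m)y(m^*),\qquad yx=\sum y(m^*)x(m),
\]
using the Casimir elements of $X$. Both lie in $\End_D(Y)$. By the above, $\Tr$ is invariant under rotation of such products, with Koszul signs. The pairing $\Tr(xy)$ is perfect: if $y$ corresponds to $\kappa(m\otimes z)$, it equals $\str(x(m)z)$.

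In particular, for $x,u\colon M\to\End_\K(Y)$ of degree $0$,
\begin{equation}\label{eq-critical}
\text{the derivative of }\Tr W(x)\text{ in the direction }u\text{ is }\Tr(u\,\partial W(x)).
\end{equation}
Here $\partial W(x)$ denotes $\xi\mapsto(\partial_\xi W)(x)$, and derivatives of polynomials are formal. So the critical points of $\Tr W$ are exactly the representations satisfying the Jacobian relations.

\subsection{Modules over the Ginzburg Algebra}
Let $\Gamma$ be the uncompleted Ginzburg dg algebra \cite{Gin06}. It is the tensor algebra over $D$ of $M\oplus M^*\oplus Dt$, with the summands in degrees $0,-1,-2$ and $t$ commuting with $D$. The differential is
\[
d_\Gamma m=0,\qquad d_\Gamma\xi=\partial_\xi W,\qquad d_\Gamma t=\sum mm^*-\sum m^*m.
\]
There is a morphism $\Gamma\to\Lambda$ which kills $M^*$ and $t$.

For finite dimensional graded $D$-modules $Y,Y'$, let $\sC^n(Y,Y')$ consist of the tuples $u=(u_0,u_1,u_2,u_3)$ with $u_j$ of degree $n-j$. Here $u_0,u_3\in\Hom_D(Y,Y')$, while $u_1$ and $u_2$ are bimodule maps to $\Hom_\K(Y,Y')$ from $M$ and $M^*$ respectively, both regarded as ungraded.

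A \emph{point} is an element $p=(\delta,x,y,z)\in\sC^1(Y,Y)$. Its last three entries define a morphism $\rho\colon\Gamma\to\End_\K(Y)$ of graded algebras. Using graded commutators, we define its \emph{curvature}
\[
F(p)=\bigl(-\delta^2,\ [\delta,x],\ [\delta,y]-\partial W(x),\ [\delta,z]-[x,y]\bigr)\in\sC^2(Y,Y).
\]
The last three entries are the values on generators of the derivation $[\delta,\rho]-\rho d_\Gamma$. So $F(p)=0$ says precisely that $p$ is a dg $\Gamma$-module structure on $Y$.

Given points on $Y$ and $Y'$, we extend $(u_1,u_2,u_3)$ to a derivation $\varphi\colon\Gamma\to\Hom_\K(Y,Y')$ of degree $n-1$, and put
\begin{equation}\label{eq-d}
d(u_0,\varphi)=\bigl(-[\delta,u_0],\ [u_0,\rho]+[\delta,\varphi]+(-1)^n\varphi d_\Gamma\bigr).
\end{equation}
If both points are dg modules, this is the Hom-complex obtained from the standard resolution over a tensor algebra,
\begin{equation}\label{eq-resolution}
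0\to\Gamma\otimes(M\oplus M^*\oplus Dt)\otimes Y\to\Gamma\otimes Y\to Y\to0.
\end{equation}
So $H^n\sC(Y,Y')=\Hom_{\cD(\Gamma)}(Y,Y'[n])$. A $1$-cocycle $u$ represents the extension given by the point $\left(\begin{smallmatrix}p'&u\\0&p\end{smallmatrix}\right)$ on $Y'\oplus Y$.

Define a polynomial on $\sC^1(Y,Y)$, and a perfect pairing of $\sC^1(Y,Y)$ with $\sC^2(Y,Y)$, by
\[
\cW(p)=\Tr\bigl(y[\delta,x]+z\delta^2-W(x)\bigr),\qquad
\langle u,v\rangle=\Tr(u_0v_3+u_1v_2+u_2v_1-u_3v_0).
\]
No denominators occur in $\cW$. This is why the characteristic plays no role.

\begin{lemma}\label{lem-cs}
Let $p$ be a point on $Y$, and let $d_p$ be the operator \eqref{eq-d} on $\sC(Y,Y)$.
\begin{enumerate}
\item The derivative of $\cW$ at $p$ in the direction $u$ is $\langle u,F(p)\rangle$.
\item We have $d_pF(p)=0$.
\item If $p$ is a complex of $\Lambda$-modules, then every $2$-cocycle is orthogonal to $d_p\sC^0(Y,Y)$.
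\end{enumerate}
\end{lemma}

\begin{proof}
We use invariance under rotation, and its consequence $\Tr([\delta,u]v)=-(-1)^{|u|}\Tr(u[\delta,v])$.

(1) Varying $\delta$ gives
\[
\Tr(y[u_0,x]+z[\delta,u_0])=\Tr\bigl(u_0([\delta,z]-[x,y])\bigr).
\]
By \eqref{eq-critical}, varying $x$ gives $\Tr\bigl(u_1([\delta,y]-\partial W(x))\bigr)$. Varying $y$ and $z$ gives $\Tr(u_2[\delta,x])$ and $\Tr(u_3\delta^2)$.

(2) We have $[\delta,\delta^2]=0$. For $\varphi=[\delta,\rho]-\rho d_\Gamma$ we have $[\delta,\varphi]+\varphi d_\Gamma=[\delta^2,\rho]$, since $d_\Gamma^2=0$.

(3) Here $y=z=0$. Let $h(u_1)$ be the derivative of $\partial W$ at $x$ in the direction $u_1$. For $u\in\sC^n$ with $n$ even,
\[
d_pu=\bigl(-[\delta,u_0],\ [u_0,x]+[\delta,u_1],\ [\delta,u_2]+h(u_1),\ [\delta,u_3]+[x,u_2]\bigr).
\]
Let $u\in\sC^0$ and $v\in\sC^2$. Then
\begin{gather*}
\Tr([u_0,x]v_2)=\Tr(u_0[x,v_2]),\qquad\Tr([x,u_2]v_0)=\Tr(u_2[v_0,x]),\\
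\Tr(h(u_1)v_1)=\Tr(u_1h(v_1)).
\end{gather*}
The last equality holds because $\omega$ is invariant under rotation; only the even factors $x$ have to be moved. With $v'=d_pv$ we obtain
\[
\langle d_pu,v\rangle=\Tr(u_0v'_3+u_1v'_2-u_2v'_1+u_3v'_0),
\]
which vanishes if $v'=0$.
\end{proof}

\subsection{The New Potential}
By \cite{Ric91} there is an equivalence $\cD^b(\Lambda')\to\cD^b(\Lambda)$ given by a complex of bimodules, and it commutes with the derived Nakayama functors $\nu$. The algebra $\Lambda'$ is self-injective by \cite{AR13}, applied after extending scalars to the algebraic closure. So the essential image $\cH\subset\cD^b(\Lambda)$ of the category of finite dimensional $\Lambda'$-modules is stable under $\nu^{\pm1}$.

\begin{lemma}\label{lem-heart}
For $Y,Y'\in\cH$ and $n\le2$, restriction gives an isomorphism
\[
\Hom_{\cD(\Lambda)}(Y,Y'[n])\cong\Hom_{\cD(\Gamma)}(Y,Y'[n]).
\]
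\end{lemma}

\begin{proof}
By \eqref{eq-resolution}, $\Lambda\otimes^{\mathbf L}_\Gamma\Lambda$ is a complex of bimodules
\[
P=(\Lambda\otimes\Lambda\to\Lambda\otimes M^*\otimes\Lambda\to\Lambda\otimes M\otimes\Lambda\to\Lambda\otimes\Lambda)
\]
in degrees $-3,\dots,0$, with $H^0(P)=\Lambda$. The augmented complex $P\to\Lambda$ consists of projective right modules. Up to signs, $P\otimes_\Lambda D$ is \eqref{eq-left} for $f=1$. By Lemma~\ref{lem-exact} and Nakayama's lemma, $H^{-1}(P)=H^{-2}(P)=0$.

The first map of $P$ sends $1\otimes1$ to $\pm(\sum m\otimes m^*\otimes1-\sum1\otimes m^*\otimes m)$, so it is the $\Lambda^e$-dual of the last map. Hence
\[
H^{-3}(P)\cong\Hom_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Hom_\Lambda(\Lambda^*,\Lambda),
\]
the bimodule inverse to $\Lambda^*$. We get a triangle
\[
\nu^{-1}Y[3]\to\Lambda\otimes^{\mathbf L}_\Gamma Y\to Y\to\nu^{-1}Y[4].
\]
Apply $\Hom_{\cD(\Lambda)}(-,Y'[n])$ and use adjunction. The terms involving $\nu^{-1}Y$ vanish, as there are no negative extensions between objects of $\cH$.
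\end{proof}

We may thus regard $\cH$ as a full extension-closed subcategory of $\cD(\Gamma)$, with $\Ext^1$ computed there.

\begin{proof}[Proof of Theorem~\ref{thm-derived}]
Put $D'=\Lambda'/\rad\Lambda'$. The image of $D'$ in $\cD^b(\Lambda)$ is represented by a bounded complex $Y_0$ of finite dimensional $\Lambda$-$D'$-bimodules. For a finite dimensional $D'$-module $N$, put $Y_N=Y_0\otimes_{D'}N$. Let $p_0$ be the point on $Y_N$ given by its structure as a complex of $\Lambda$-modules, and let $d_0$ be the corresponding differential \eqref{eq-d}. The functor $N\mapsto(Y_N,p_0)$ is an equivalence onto the semisimple objects of $\cH$. We abbreviate $\sC(Y_N,Y_{N'})$ to $\sC(N,N')$.

\emph{Step 1: the species.} Bilinear functors of $(N,N')$, contravariant in $N$ and with finite dimensional values, correspond to finite dimensional $D'$-bimodules. They therefore form a semisimple category. So we can choose a functorial decomposition
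\begin{equation}\label{eq-slice}
\sC^1(N,N')=d_0\sC^0(N,N')\oplus\Sigma(N,N'),\qquad\Sigma(N,N')\cong\Hom_{D'}(M'\otimes_{D'}N,N'),
\end{equation}
for some bimodule $M'$. Let $S'=(D',M')$, with any non-degenerate trace form. A $T(S')$-module structure on $N$ is now an element $m\in\Sigma(N,N)$, and it gives the point $p_0+m$ on $Y_N$.

\emph{Step 2: the potential.} The expression $y[\delta,x]+z\delta^2-W(x)$ is the value at $p$ of a $D$-central element of degree $0$ in the tensor algebra of $D\delta\oplus M\oplus M^*\oplus Dt$. Write this element as $\kappa(w)$. Then $\cW(p)=\str w(p)$.

Take for $N$ the algebra $T(S')$ itself, with its tautological $m$. By functoriality, $w(p_0+m)$ is an endomorphism of the finitely generated projective graded right $T(S')$-module $Y_0\otimes_{D'}T(S')$. Let $w'\in T(S')$ represent the alternating sum of its Hattori--Stallings traces. For finite dimensional $N$, tensoring over $T(S')$ with $(N,m)$ gives the polynomial identity
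\[
\cW(p_0+m)=\operatorname{tr}_Nw'(m).
\]
The part linear in $m$ vanishes by Lemma~\ref{lem-cs}(1), as $F(p_0)=0$. Now use the maps $\kappa$ and $\Tr$ for $D'$, and let $W'=\kappa(w'_{\ge2})$, where $w'_{\ge2}$ is the part of tensor degree at least two. This is a potential, and
\begin{equation}\label{eq-Wprime}
\Tr W'(m)=\cW(p_0+m)-\cW(p_0).
\end{equation}

\emph{Step 3: the relations.} Let $(N,m)$ be a nilpotent $T(S')$-module. We claim that it is a $\cP(S',W')$-module if and only if $F(p_0+m)=0$. By \eqref{eq-critical}, \eqref{eq-Wprime} and Lemma~\ref{lem-cs}(1), it is such a module if and only if $F(p_0+m)$ is orthogonal to $\Sigma(N,N)$. One implication follows.

Conversely, suppose that $F(p_0+m)$ is non-zero and orthogonal to $\Sigma(N,N)$. Split the radical filtration of $N$ over $D'$. This gives a weight grading on $N$ which $m$ strictly raises. On $\sC(N,N)$, the operator $d_0$, the pairing and the decomposition \eqref{eq-slice} are homogeneous, while $d_{p_0+m}-d_0$ raises the weight.

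Let $v$ be the non-zero component of $F(p_0+m)$ of lowest weight. It is orthogonal to $\Sigma(N,N)$, and $d_0v=0$ by Lemma~\ref{lem-cs}(2). By Lemma~\ref{lem-cs}(3) it is also orthogonal to $d_0\sC^0(N,N)$. So $v=0$ by \eqref{eq-slice}, a contradiction.

\emph{Step 4: the equivalence.} By Step 3, $\Phi(N,m)=(Y_N,p_0+m)$ is an exact functor from finite dimensional $\cP(S',W')$-modules to dg $\Gamma$-modules. It takes values in $\cH$, since $\cH$ is closed under extensions, and it is an equivalence on semisimple objects. An extension of semisimple modules is given by an element of $\Sigma(N,N')$. So, by \eqref{eq-slice}, $\Phi$ is injective on $\Ext^1$ between semisimple modules.

We show that $\Phi$ is surjective on $\Ext^1$ between any two modules $(N,m)$ and $(N',m')$. The differential $d$ for $p_0+m$ and $p_0+m'$ differs from $d_0$ by an operator raising the weight. Hence \eqref{eq-slice} and descending induction on the weight give
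\[
\sC^1(N,N')=d\sC^0(N,N')+\Sigma(N,N').
\]
So every extension class is represented by a cocycle $u\in\Sigma(N,N')$. Then $\left(\begin{smallmatrix}m'&u\\0&m\end{smallmatrix}\right)$ is a nilpotent module whose associated point has zero curvature. By Step 3 it is an extension of $\cP(S',W')$-modules, and $\Phi$ sends it to the given class.

We now argue by induction on the sum of the lengths of two modules. The five lemma shows that $\Phi$ is bijective on $\Hom$, and the four lemma shows that it is injective on $\Ext^1$. Surjectivity on $\Ext^1$ then shows, again by induction on length, that every object of $\cH$ is in the essential image. So the categories of finite dimensional modules over $\cP(S',W')$ and over $\Lambda'$ are equivalent.

In particular, the finite dimensional quotients of the complete algebra $\cP(S',W')$ have bounded Loewy length, so this algebra is finite dimensional. It is basic and Morita equivalent to $\Lambda'$, hence isomorphic to $\Lambda'$.
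\end{proof}

\begin{cor}
Let $(S,W)$ be self-injective and let $I$ be any union of Nakayama orbits, possibly containing arrows and loops. Put $f=\sum_{k\in I}e_k$, and let $X$ be the cone of the minimal left $\add\Lambda(1-f)$-approximation of $\Lambda f$. Then $\End_{K^b(\proj\Lambda)}(\Lambda(1-f)\oplus X)^{op}$ is the Jacobian algebra of a self-injective species with potential.
\end{cor}

\begin{proof}
The complex is basic silting by \cite[Theorem 2.31]{AI12}, and it is stable under $\nu$ by uniqueness of minimal approximations. As in the proof of Theorem~\ref{thm-nakayama} it is tilting, so Theorem~\ref{thm-derived} applies.
\end{proof}

\end{document}
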